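\documentclass[aos,preprint]{imsart}
\RequirePackage{amsthm,amsmath,amsfonts,amssymb}
\RequirePackage{natbib}

\startlocaldefs
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\real{\mathbb{R}}
\def\integers{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\Err{\mathrm{Err}}
\def\err{\mathrm{err}}
\def\herr{\widehat{\err}}
\def\hmu{\hat{\mu}}
\def\hM{\hat{M}}
\def\hphi{\hat{\varphi}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cR{\mathcal{R}}
\def\D{\mathsf{D}}
\def\G{\mathsf{G}}
\def\ent{\mathrm{h}}
\def\ind{\mathbb{I}}
\def\ip#1#2{\langle #1,#2\rangle}
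\endlocaldefs

\begin{document}

\begin{frontmatter}
\title{Prediction error after model search\\ under general noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{Prediction error under general noise}

\begin{abstract}
We ask when the in-sample prediction error of a rule built by model search can be
estimated from the data used in the search. Tian Harris gave a consistent estimator for
Gaussian noise, small selected models and small approximation error. We drop all
conditions on the search and on the mean, and allow any known noise density with finite
variance and finite entropy. We give a necessary and sufficient condition on this density
for the conditional prediction error to be estimable with vanishing relative error,
uniformly over all measurable rules and all means. The condition concerns a single
observation. When the support of the noise is an interval, bounded or not, it says that the
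characteristic function has no simple real zero, and it can be dropped altogether if the
squared norm of the mean is $O(n)$. For other supports there is a second obstruction, which
the zeros do not detect. The proof requires no smoothness of the density and covers
densities that jump at both ends of their support. It does not give a rate.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

We work in the fixed design model
\begin{equation}
\label{eq:model}
y=\mu(X)+\epsilon,\qquad \epsilon_1,\dots,\epsilon_n\ \text{independent with density }\varphi .
\end{equation}
The mean $\mu=\mu(X)\in\real^n$ is arbitrary. The density $\varphi$ is known, has mean zero
and, after rescaling, has variance one. A \emph{rule} is any Borel map
$\hmu:\real^n\to\real^n$. The motivating case is $\hmu(y)=H_{\hM(y)}y$, where $\hM$ selects
columns of $X\in\real^{n\times p}$ and $H_M$ projects onto their span, as in best subset
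selection or the relaxed Lasso. With $y_{new}$ an independent copy of $y$, the conditional
and expected prediction errors are
\begin{equation}
\label{eq:err}
\err=\E\big[\|y_{new}-\hmu(y)\|^2\mid y\big]=n+\|\hmu(y)-\mu\|^2,\qquad \Err=\E[\err].
\end{equation}

For Gaussian noise, \citet[Corollary 3.11]{tian} constructs a randomized estimator
$\widehat{\Err}$ with $\E(\widehat{\Err}-\Err)^2/n^2=O(n^{-1/2})$. That result assumes that the
rule projects onto at most $K$ columns, that $K^2\log p=O(\sqrt n)$, and that
$\E\|\mu-H_{\hM}\mu\|^4=O(n)$. The paper closes by asking about sub-Gaussian and
heavier-tailed noise. Its assumptions force $\Err=n+O(\sqrt n)$, so under them even the
constant $n$ attains the better rate $O(n^{-1})$, for all sub-Gaussian noise
(Proposition \ref{prop:small}). The substantive question is what remains true without them.

Three lines of work bear on this question.
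\begin{description}
\item[Stein identities.] The unbiased risk estimate of \citet{stein} applies to weakly
differentiable rules under Gaussian noise. \citet{ah} replace the derivative by a nonlocal
operator for infinitely divisible laws, and also examine the uniform law. \citet{fgrs}
bound the bias of Stein's estimate for non-Gaussian noise and smooth rules.
\item[Randomization.] The coupled bootstrap of \citet{olt} develops the construction of
\citet{tian} into an unbiased estimate of the risk of any rule at an inflated Gaussian noise
level. \citet{lps} and \citet{clp} reduce its Monte Carlo variance for smooth and piecewise
smooth rules. \citet{mbt} give versions for non-Gaussian noise.
\item[Estimability.] With i.i.d.\ samples from an unknown distribution, \citet{gnsw} and
\citet{fkrtt} exhibit procedures whose realized error cannot be estimated consistently by
any method.
\end{description}
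None of these results says for which noise laws consistency is possible with no condition
on the rule.

We answer this question. For $B\in(0,\infty]$ let
\begin{equation}
\label{eq:risk}
\cR_n(B)=\sup_{\hmu}\ \inf_{T}\ \sup_{\|\mu\|^2\le Bn}\ \E\left|\frac{T(y)}{\err}-1\right| ,
\end{equation}
where the estimator $T$ may depend on the rule. For every $\varphi$ with finite entropy, we
prove that $\cR_n(\infty)\to0$ if and only if $\varphi$ has a one-dimensional property that
we call \emph{rigidity} (Theorem \ref{thm:main}). If the support of $\varphi$ is an interval,
rigidity means that the characteristic function has no simple real zero, and
$\cR_n(B)\to0$ for every finite $B$ whatever the zeros (Corollary \ref{cor:interval}). This
covers all log-concave densities. On the other hand, there is a density supported on two
intervals which is not rigid although its characteristic function never vanishes. The
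positive results carry over to $\Err$, up to the sampling fluctuation of $\err$
(Corollary \ref{cor:Err}).

The bias analysis of a randomized estimator compares the rule at $y$ and at a perturbed
response. If $\varphi$ has bounded support, the perturbation can leave the support, where an
arbitrary rule is unconstrained. We therefore study the posterior distribution of $\mu$ under
an arbitrary prior. We blur a few coordinates of $y$, reveal a few bits about $\mu$, and show
that the posterior log-probability of these bits hardly depends on the noise in a typical
coordinate (Lemma \ref{lem:disp}). This is the main new step. Rigidity converts it into
concentration of the posterior in every data-dependent direction.

Several ingredients are borrowed. Revealing random coordinates to remove correlations is the
pinning argument of \citet{montanari} and \citet{rt}. Our dispersion is modelled on channel
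dispersion \citep{ppv}. The lower bound combines a two-candidate argument, as in
\citet{fkrtt}, with the Poisson representation of \citet{lieg}. Lemma \ref{lem:kernel}
follows the Beurling--Pollard argument from spectral synthesis \citep{kahane}. The
multiplicity of zeros of the characteristic function is known to matter in density
deconvolution \citep{bg}.

\subsection{Organization}
Section \ref{sec:method} defines the estimator and bounds its error by a Bayesian quantity.
Section \ref{sec:main} defines rigidity and proves that it is necessary and sufficient.
Section \ref{sec:further} relates it to the characteristic function and treats $\Err$.
Section \ref{sec:discussion} lists what remains open, and Section \ref{sec:proofs} proves the
lemmas.

\section{Method of estimation}
\label{sec:method}

Let $r=y-\hmu(y)$ be the residual and $v(y)=r/\|r\|$, with $v=0$ if $r=0$. Then
\[
\err=n+\|r\|^2-2\|r\|\ip{v}{\epsilon}+\|\epsilon\|^2 .
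\]
The last term is close to $n$, since $\zeta_n=\E|\|\epsilon\|^2/n-1|\to0$. What has to be
estimated is the noise in the data-dependent direction $v$.

Write $[x]$ for $x$ clipped to $[-\sqrt n,\sqrt n]$. Fix $B$, and let $t^*$ minimize
\[
\sup_{\|\mu\|^2\le Bn}Q_\mu(t),\qquad Q_\mu(t)=\E\big(t(y)-[\ip{v(y)}{\epsilon}]\big)^2,
\]
over Borel functions with $|t|\le\sqrt n$. Our estimator is
\begin{equation}
\label{eq:estimator}
\herr=\|y-\hmu(y)\|^2+2\big(n-\|r\|\,t^*(y)\big).
\end{equation}
It has the form of $C_p$, with $n-\|r\|t^*$ in the role of the degrees of freedom. Its accuracy
is controlled by
\begin{equation}
\label{eq:Lambda}
\Lambda_n(B)=\sup_{\pi}\ \sup_{v}\ \frac1n\,\E\ip{v(y)}{\mu-\E[\mu\mid y]}^2 .
\end{equation}
Here $\mu$ is drawn from a finitely supported prior $\pi$ on $\{\|\mu\|^2\le Bn\}$, and $v$ ranges
over Borel maps into the unit ball.

\begin{theorem}
\label{thm:reduction}
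The minimizer $t^*$ exists. For every rule and every $\mu$ with $\|\mu\|^2\le Bn$,
\[
Q_\mu(t^*)\le n\Lambda_n(B),\qquad
\E\left|\frac{\herr}{\err}-1\right|\le4\sqrt{2\Lambda_n(B)+2\zeta_n}+\zeta_n .
\]
\end{theorem}

\begin{proof}
The admissible $t$ form a convex, weak-$*$ compact subset of $L^\infty(\real^n)$. Since $y$ has
a density, each $Q_\mu$ is convex and weak-$*$ lower semicontinuous. The minimax theorem of
\citet{fan} states that $\min_t\sup_\pi f=\sup_\pi\min_t f$ whenever $f(t,\pi)$ is convex and
lower semicontinuous in $t$ on a compact convex set, and concave in $\pi$ on a convex set. We
apply it to $f=\int Q_\mu(t)\,\pi(d\mu)$. For a given prior, the choice
$t=[\ip{v}{\E[\epsilon\mid y]}]$ has $f\le n\Lambda_n(B)$, because clipping is a contraction.
This proves the first bound.

Put $W=t^*-\ip{v}{\epsilon}$. The squared clipping error is at most
$(\|\epsilon\|-\sqrt n)_+^2\le|\|\epsilon\|^2-n|$, so $\E W^2\le2n(\Lambda_n(B)+\zeta_n)$. Also
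\begin{equation}
\label{eq:difference}
\herr-\err=-2\|r\|W+n-\|\epsilon\|^2 .
\end{equation}
From $\|r\|\le\|\epsilon\|+\sqrt{\err}$ and $\err\ge n$ we get
$\|r\|/\err\le(1+\|\epsilon\|/\sqrt n)/\sqrt n$. The second bound follows from the
Cauchy--Schwarz inequality.
\end{proof}

\section{Rigidity and consistency}
\label{sec:main}

We write $\ent$ for differential entropy. Our only further assumption is the following, which
holds for every bounded density.

\begin{assumption}
\label{A:entropy}
$\int\varphi\log\varphi<\infty$, so that $\ent(\epsilon_1)$ is finite.
\end{assumption}

Rigidity is defined through a problem with one observation. A \emph{pair} $(S,\theta)$ consists
of a label $S$ with finitely many values and a real random variable $\theta$, with any joint
law. Let $e,e'$ have density $\varphi$ and be independent of each other and of the pair. Put
\[
Y=\theta+e,\qquad Y'=\theta+e',
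\]
\[
q(s\mid z)=\Prob(S=s\mid Y=z),\qquad a(s,z)=\E[e\mid S=s,Y=z].
\]
For $u,u'\ge0$ let $d(u,u')=1-\min(u,u')/\max(u,u')$, with $d(0,0)=0$. This is the total
variation distance between the uniform laws on $[0,u]$ and $[0,u']$. Hence it is a metric, and
$d(u,u')\le|\log u-\log u'|$. The \emph{dispersion} and the \emph{gain} of the pair are
\[
\D=\E\,d\big(q(S\mid Y),q(S\mid Y')\big),\qquad
\G=\E\big(a(S,Y)-\E[e\mid Y]\big)^2 .
\]
Both lie in $[0,1]$. The dispersion measures how much the posterior probability of the true
label depends on the noise. The gain measures how much the label helps to estimate the noise.

\begin{definition}
The density $\varphi$ is \emph{rigid} if $\G\to0$ along every sequence of pairs with $\D\to0$.
It is \emph{boundedly rigid} if this holds along every such sequence with
$\sup\E\theta^2<\infty$.
\end{definition}

\begin{theorem}
\label{thm:main}
Suppose Assumption \ref{A:entropy} holds.
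\begin{enumerate}
\item[(i)] If $\varphi$ is rigid, then $\Lambda_n(\infty)\to0$. Hence $\cR_n(\infty)\to0$, and
this is attained by \eqref{eq:estimator}. If $\varphi$ is boundedly rigid, the same holds with
any finite $B$ in place of $\infty$.
\item[(ii)] If $\varphi$ is not rigid, then $\liminf_n\cR_n(\infty)>0$. This remains true when the
rules are restricted to least squares fits on one selected column of a finite design.
\end{enumerate}
\end{theorem}

\subsection{Sufficiency}
\label{sec:upper}

Consider any sequence of priors $\pi_n$ and directions $v_n$ as in \eqref{eq:Lambda}, with $n$
tending to infinity along some subsequence. Relabel the coordinates by an independent, uniformly
random permutation $\Pi$. We always condition on $\Pi$. It leaves the posterior unchanged, and it
makes expectations symmetric in the labels.

Fix $R,b>0$. Let $V_j$ be independent and uniform on $[0,1]$, and define the blurred observations
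\[
c_j=y_j-RV_j .
\]
Given $(\Pi,\mu,c)$, the $y_j$ are independent, and $y_j$ lies in $[c_j,c_j+R]$. Let $\tau_j$ be
$\mu_j-c_j=RV_j-\epsilon_j$ clipped to $[-b,b]$. Using fresh randomness, draw $s_j\in\{-b,b\}$ with
conditional mean $\tau_j$. Put $I_k=\{2,\dots,k+1\}$ and $S_l=(s_{n-l+1},\dots,s_n)$, and define
\[
\cF_{k,l}=\sigma\big(\Pi,\ c,\ (y_j)_{j\notin I_k},\ S_l\big).
\]
Thus $k$ coordinates are seen only in blurred form, and $l$ extra bits are revealed. Let
$\cF^-_{k,l}$ be the same field with $y_1$ left out and $c_1$ kept. Throughout, $k$ and $l$ stay
fixed as $n\to\infty$.

Let $p(\cdot\mid\cF^-_{k,l})$ be the conditional density of $y_1$, and set
\[
\iota_{k,l}=\log\big(R\,p(y_1\mid\cF^-_{k,l})\big),\qquad
\Phi_n(k,l)=\E\iota_{k,l},\qquad
M_n(k,l)=\E\,\Var(\tau_1\mid\cF_{k,l}).
\]
Conditioning reduces entropy. So $\Phi_n$ is nonincreasing in $k$ and nondecreasing in $l$, and
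\begin{equation}
\label{eq:CR}
0\le\Phi_n(k,l)\le\log R-\ent(y_1\mid\mu_1,c_1)=\ent(\epsilon_1-RV_1)-\ent(\epsilon_1)=:C_R<\infty .
\end{equation}
Also $M_n\in[0,b^2]$ is nonincreasing in $l$. We pass to a further subsequence along which
$\Phi_n(k,l)\to\Phi(k,l)$ and $M_n(k,l)\to M(k,l)$ for all $k$ and $l$.

Finally, let $\cH_k$ be generated by $\Pi$, by the $c_j$ with $j\ne1$, and by the $y_j$ with
$j\notin I_k\cup\{1\}$. The variables $(\epsilon_1,V_1)$ are independent of $(\cH_k,S_l,\mu_1)$.
Conditionally on $\cH_k$, therefore, $(S_l,\mu_1)$ is a pair with $Y=y_1$. Denote its dispersion
and gain by $\D_{k,l}$ and $\G_{k,l}$.

The next two lemmas hold along the chosen subsequence and do not use rigidity. They are proved in
Section \ref{sec:proofs}.

\begin{lemma}
\label{lem:disp}
For every $\gamma\in(0,1)$ there is a $k$ such that, for all sufficiently large $l$,
\[
\limsup_n\E\D_{k,l}\le50\sqrt\gamma+2/R .
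\]
\end{lemma}

\begin{lemma}
\label{lem:pin}
For every $k$,
\[
\lim_{l\to\infty}\ \limsup_n\ \frac1n\,\E\ip{v_n(y)}{\tau-\E[\tau\mid\cF_{k,l}]}^2=0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Start from a sequence along which the expression in \eqref{eq:Lambda} tends to
$\limsup_n\Lambda_n(B)$, and fix $\eta\in(0,1)$. By hypothesis there is $\delta\in(0,1)$ such that
every pair with $\D\le\delta$ and $\E\theta^2\le B/\eta$ has $\G\le\eta$. Take $R=4/(\delta\eta)$.
Take $b$ so large that $w=\mu-c-\tau$ satisfies $\E w_j^2\le\eta$. By the two lemmas we can fix
$k$, and then $l$, so that for all large $n$ in the subsequence
\[
\E\D_{k,l}\le\delta\eta,\qquad \E\ip{v_n}{\tau-\E[\tau\mid\cF_{k,l}]}^2\le\eta n .
\]
Since $\E\mu_1^2\le B$, Markov's inequality shows that each of the events $\D_{k,l}>\delta$ and
$\E[\mu_1^2\mid\cH_k]>B/\eta$ has probability at most $\eta$. Hence $\E\G_{k,l}\le3\eta$.

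Let $m_l=\E[\mu\mid\cF_{k,l}]$. Given $y_1$, the variable $c_1$ carries no further information. So
the first coordinate of $m_l-m_0$ has mean square $\E\G_{k,l}$. By symmetry, so does every
coordinate outside the $k+l$ blurred or revealed ones. Each of the latter has mean square at most
$\E(\mu_j-c_j)^2\le R^2+1$. Thus $\E\|m_l-m_0\|^2\le3\eta n+O(1)$. Now write
\[
\mu-m_0=(m_l-m_0)+\big(\tau-\E[\tau\mid\cF_{k,l}]\big)+\big(w-\E[w\mid\cF_{k,l}]\big).
\]
This gives $\E\ip{v_n}{\mu-m_0}^2\le15\eta n+O(1)$. The vector $m_0$ is a function of $y$ and
independent randomness, so replacing it by $\E[\mu\mid y]$ cannot increase the left side. Therefore
$\limsup_n\Lambda_n(B)\le15\eta$. Let $\eta\to0$ and apply Theorem \ref{thm:reduction}.
\end{proof}

\subsection{Necessity}
\label{sec:lower}

We build a rule which, with constant probability, faces two equally plausible explanations of the
data and picks one of them.

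\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
There is $g>0$ such that for each $n$ some pair has $\D\le n^{-2}$ and $\G\ge g$. Let $\mathcal S$ be
its label set, and let $(S_i,\mu_i)$, $i\le n$, be independent copies of it. Put $y=\mu+\epsilon$ and
$y'=\mu+\epsilon'$, with $\epsilon'$ an independent copy of $\epsilon$. Write $S=(S_1,\dots,S_n)$ and
$q_n(s\mid z)=\prod_iq(s_i\mid z_i)$.

Let $\xi$ be a Poisson process on $\mathcal S^n\times[0,1]$ whose intensity is counting measure times
Lebesgue measure, and let $U$ be uniform on $[0,1]$. Take both independent of all else. Form two
configurations by planting one point:
\[
\cC=\xi\cup\{(S,Uq_n(S\mid y'))\},\qquad \cC^*=\xi\cup\{(S,Uq_n(S\mid y))\}.
\]
We have $d(\prod u_i,\prod u_i')\le\sum d(u_i,u_i')$. So the laws of $(\mu,y,\cC)$ and $(\mu,y,\cC^*)$
are within total variation distance $n\D\le1/n$.

For $z\in\real^n$, the set $E_z=\{(s,u):u\le q_n(s\mid z)\}$ has measure one. Each configuration
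defines a rule as follows. Among its points in $E_z$, take the $(s,u)$ with the least value of
$u/q_n(s\mid z)$, and put $\hmu_i(z)=z_i-a(s_i,z_i)$. If there is no such point, put $\hmu(z)=z$.

Consider the rule defined by $\cC^*$. Given $y$, the planted point is uniform on $E_y$. With
probability $\exp(-1)$, the process $\xi$ has exactly one point in $E_y$, with label $\tilde S$ say.
Condition on this event. Given $y$, the two points in $E_y$ are independent and uniform. So, given
$(y,\cC^*)$, the rule uses the planted point with probability $1/2$. According as it does or does
not,
\[
\err=n+\sum_i\big(\epsilon_i-a(S_i,y_i)\big)^2\quad\text{or}\quad
\err=n+\sum_i\big(\epsilon_i-a(\tilde S_i,y_i)\big)^2 .
\]
Each sum has i.i.d.\ terms. Their means are $\beta=\E(e-a(S_1,Y))^2$ and $\beta+2\G\le2$ respectively,
because $\tilde S_i$ is a fresh draw from $q(\cdot\mid y_i)$. The terms are uniformly integrable over
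all pairs, since $a(S_i,y_i)$ and $a(\tilde S_i,y_i)$ are distributed as conditional expectations of
$e$. Thus $\err/n$ equals $1+\beta$ or $1+\beta+2\G$, up to $o_P(1)$.

Any function of $(y,\cC^*)$ is at distance at least $g$ from one of these two values. Hence, for the
bounded loss $\ell(T,\err)=\min\{1,|T/\err-1|\}$, the Bayes risk of estimating $\err$ from $(y,\cC^*)$
is at least $g/24-o(1)$. The same bound then holds with $\cC$ in place of $\cC^*$. But $(\mu,\cC)$ is
independent of $\epsilon$. Conditioning on $\cC$ therefore gives a fixed rule and a prior in the model
\eqref{eq:model}. For some value of $\cC$ the Bayes risk is at least $g/24-o(1)$, which proves the
first claim.

For the second claim, note that $\ell$ is $2$-Lipschitz in $\log\err$. Approximating pointwise by
simple functions, we may assume that the rule takes finitely many values. Add a coordinate numbered
$0$. Let the design have a column $(H,z)$ for each value $z$ of the rule, let the mean be $(H,\mu)$,
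and select the column $(H,\hmu(y))$. As $H\to\infty$, the least squares fit minus the mean converges
to $(\epsilon_0,\hmu(y)-\mu)$. The prediction error thus converges to $\err+1+\epsilon_0^2$. The added
observation is independent of $(\mu,y)$, so for large $H$ the Bayes risk drops by at most $O(1/n)$.
\end{proof}

\section{Further properties and applications}
\label{sec:further}

\subsection{Relation to the characteristic function}
\label{sec:cf}

Let $\hphi(\xi)=\E\exp(i\xi e)$. A \emph{simple zero} is a real $\xi$ with $\hphi(\xi)=0$ and
$\hphi'(\xi)\ne0$. We say that $\varphi$ has \emph{interval support} if it is positive almost
everywhere on an open interval $J$, possibly unbounded, and vanishes outside $J$. Then $0\in J$.

\begin{theorem}
\label{thm:cf}
\begin{enumerate}
\item[(i)] If $\hphi$ has a simple zero, then $\varphi$ is not rigid.
\item[(ii)] If $\varphi$ has interval support, it is boundedly rigid. If in addition $\hphi$ has no
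simple zero, it is rigid.
\item[(iii)] The standardized uniform density on $[0,1]\cup[\sqrt3,\sqrt3+\sqrt2]$ is not rigid,
although its characteristic function has no real zero.
\end{enumerate}
\end{theorem}

Part (ii) rests on two lemmas, proved in Section \ref{sec:proofs}. Put $\psi(x)=x\varphi(x)$. For
$L\in(0,\infty]$ put $\|f\|_{(L)}=\sup_x\int_{x-L}^{x+L}|f|$, so that $\|f\|_{(\infty)}=\|f\|_1$.

\begin{lemma}
\label{lem:kernel}
Suppose that $L<\infty$, or that $\hphi$ has no simple zero. For every $\eta>0$ and every sufficiently
small $\Delta>0$, there is a finitely supported signed measure $\kappa$ on $\Delta\integers$ with
$\|\psi-\kappa*\varphi\|_{(L)}\le\eta$.
\end{lemma}

\begin{lemma}
\label{lem:chain}
Suppose $\varphi$ has interval support $J\supset[0,\Delta]$, and let $\kappa$ be a finitely supported
signed measure on $\Delta\integers$. Along every sequence of pairs with $\D\to0$,
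\[
\limsup\ \E\Big[\big|a(S,Y)-\E[e\mid Y]\big|\,\ind(|Y|\le L)\Big]\le2\|\psi-\kappa*\varphi\|_{(L)} .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:cf}]
(i) Let $\xi_0>0$ be a simple zero, and let $N\to\infty$ through multiples of $2\pi/\xi_0$. Let $S$ be a
fair sign. Given $S$, let $\theta$ have density $(1+S\cos\xi_0t)/N$ on $[0,N]$. Since
$\E\cos\xi_0(z-e)=0$ for every $z$,
\[
\E\big|\E[S\mid Y]\big|=\frac1N\int\Big|\E\Big[\cos\xi_0(z-e)\,
\big\{\ind_{[0,N]}(z-e)-\ind_{[0,N]}(z)\big\}\Big]\Big|\,dz\le\frac2N .
\]
So $q(S\mid Y)\to1/2$ in probability, and $\D\to0$. Next,
\[
\big|\E[S\,a(S,Y)\exp(i\xi_0Y)]\big|=\big|\E[S\exp(i\xi_0\theta)]\big|\cdot\big|\E[e\exp(i\xi_0e)]\big|
=\tfrac12|\hphi'(\xi_0)| .
\]
The same expectation with $\E[e\mid Y]$ in place of $a(S,Y)$ tends to zero, because $\E[S\mid Y]\to0$ in
$L^2$. Hence $\liminf\G\ge|\hphi'(\xi_0)|^2/4$.

(ii) Suppose $\D\to0$. If there is no simple zero, the lemmas with $L=\infty$ give
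$a(S,Y)-\E[e\mid Y]\to0$ in probability. If instead $\sup\E\theta^2<\infty$, then $Y$ is tight, and the
lemmas with large finite $L$ give the same conclusion. Squares of conditional expectations of $e$ are
uniformly integrable, so $\G\to0$.

(iii) Before standardization, and for $\xi\ne0$, the characteristic function is a nonzero multiple of
\[
\sin(\xi/2)+\exp(i\xi u)\sin(\sqrt2\,\xi/2),\qquad u=\sqrt3+(\sqrt2-1)/2 .
\]
The two sines cannot vanish together. A zero would therefore require $\xi u\in\pi\integers$ and
$\xi(1\pm\sqrt2)/2\in\pi\integers$ for one choice of sign. This contradicts the linear independence of
$1,\sqrt2,\sqrt3$ over $\mathbb Q$.

Let $F$ be the standardized support, and let $S=\theta$ be uniform on $\{1/N,2/N,\dots,N\}$. Given $Y$,
the label is uniform on the grid points in $Y-F$. With probability tending to one there are $N|F|+O(1)$
of these, and $\E[e\mid Y]=O(1/N)$. So $\D\to0$, while $a(S,Y)=e$ gives $\G\to1$.
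\end{proof}

Combining Theorems \ref{thm:main} and \ref{thm:cf}, we obtain an explicit answer.

\begin{corollary}
\label{cor:interval}
Suppose $\varphi$ has interval support and satisfies Assumption \ref{A:entropy}. Then $\cR_n(B)\to0$ for
every $B<\infty$. Moreover, $\cR_n(\infty)\to0$ if and only if $\hphi$ has no simple zero.
\end{corollary}

For example, $\cR_n(\infty)\to0$ for Gaussian, Laplace and gamma noise, and for Student noise with more
than two degrees of freedom. It also holds for a truncated exponential density, which jumps at both
endpoints, and for the triangular density, whose zeros are double. It fails for the uniform density and
for the sum of a Gaussian and an independent uniform variable. Thus sub-Gaussian tails are neither
necessary nor sufficient. In all these examples, every rule can be assessed once $\|\mu\|^2=O(n)$.

\subsection{Expected prediction error}
\label{sec:Err}

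We return to the target of \citet{tian}.

\begin{corollary}
\label{cor:Err}
In either case of Theorem \ref{thm:main}(i), uniformly over all rules and all $\|\mu\|^2\le Bn$,
\[
\E|\herr-\Err|\le\E|\err-\Err|+o(1)\,\Err .
\]
If also $\E e^4<\infty$, then for large $n$
\[
\E(\herr-\Err)^2\le3\Var(\err)+o(1)\,\Err^2 .
\]
\end{corollary}

\begin{proof}
We have $\E\|r\|^2\le2\Err$, $\E W^2=o(n)$ and $\Err\ge n$. So \eqref{eq:difference} gives
$\E|\herr-\err|=o(1)\Err$. With four moments, $\E\|r\|^4=O(\E\,\err^2)$, and
\[
\E W^4\le32n\,Q_\mu(t^*)+8\Var(\|\epsilon\|^2)=o(n^2).
\]
Now \eqref{eq:difference} and the Cauchy--Schwarz inequality give
$\E(\herr-\err)^2=o(1)\E\,\err^2=o(1)(\Var(\err)+\Err^2)$. Both claims follow by the triangle
inequality.
\end{proof}

The fluctuation term cannot be dropped, even for Gaussian noise. Take $\hmu(y)=y\,\ind(y_1>0)$. The means
$0$ and $(1,0,\dots,0)$ give laws at a fixed total variation distance below one, while their values of
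$\Err$ differ by a constant times $n$.

Finally, we justify the remark in the introduction about small searches. The hypotheses below are weaker
than those of \citet{tian}.

\begin{proposition}
\label{prop:small}
Suppose $\E\exp(ue)\le\exp(\nu^2u^2/2)$ for all $u$. Let $\hmu=H_{\hM}y$ project onto at most $K$ of
$p\ge2$ columns. If $K\log p=O(\sqrt n)$ and $\E\|\mu-H_{\hM}\mu\|^2=O(\sqrt n)$, then
$(\Err-n)^2/n^2=O(n^{-1})$.
\end{proposition}

\begin{proof}
We have $\Err-n=\E\|\mu-H_{\hM}\mu\|^2+\E\|H_{\hM}\epsilon\|^2$. For a fixed projection $H$ of rank at most
$K$, the inequality of \citet{hkz} gives $\Prob\{\|H\epsilon\|^2>\nu^2(2K+3t)\}\le\exp(-t)$. A union bound
over at most $(p+1)^K$ models yields $\E\|H_{\hM}\epsilon\|^2=O(K\log p)$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Whether the prediction error survives an unrestricted model search depends only on a one-dimensional
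property of the noise. Three matters are left open.
\begin{itemize}
\item Theorem \ref{thm:main} gives no rate, and \eqref{eq:estimator} is defined by an
infinite-dimensional convex program. We do not know how many refits of the rule are needed for a general
rigid density.
\item The blurring step uses \eqref{eq:CR}. Laws with a singular part, and densities with infinite
entropy, are not covered.
\item Necessity is proved for the conditional error $\err$. Our counterexamples have $\Var(\err)$ of order
$n^2$, so they do not show that rigidity is necessary for Corollary \ref{cor:Err}.
\end{itemize}

\section{Proof of the lemmas}
\label{sec:proofs}

We use one standard consequence of Pinsker's inequality. If $\lambda=\log(dP/dQ)$ has $P$-mean $\alpha$,
then $\E_P\lambda_-\le\E_P(\exp(-\lambda)-1)_+\le\sqrt{\alpha/2}$. Hence
\begin{equation}
\label{eq:pinsker}
\E_P|\lambda|\le\alpha+\sqrt{2\alpha}.
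\end{equation}
This applies to the difference of the two values of $\iota$ for any two nested fields.

\begin{proof}[Proof of Lemma \ref{lem:disp}]
\emph{Step 1: choice of levels.} Let $\Phi(k,\infty)=\lim_l\Phi(k,l)$. Both $\Phi(k,0)$ and
$\Phi(k,\infty)$ are bounded and nonincreasing in $k$. Choose $k$ so that each is within $\gamma$ of its
limit. Let $l$ be any integer with $\Phi(k,\infty)-\Phi(k,l)<\gamma$. Choose $k'>k$ with
$2^l/(k'-k)\le\gamma$, and then $l'\ge l$ with $\Phi(k',\infty)-\Phi(k',l')<\gamma$. For large $n$, each of
\[
\Phi_n(k,0)-\Phi_n(k',0),\qquad\Phi_n(k,l')-\Phi_n(k,l),\qquad\Phi_n(k,l')-\Phi_n(k',l')
\]
is less than $2\gamma$. Put $\lambda=\iota_{k,l}-\iota_{k,0}$ and
$\tilde\lambda=\iota_{k',l'}-\iota_{k',0}$. Three applications of \eqref{eq:pinsker} give
\begin{equation}
\label{eq:close}
\E|\lambda-\tilde\lambda|\le3(2\gamma+2\sqrt\gamma)\le12\sqrt\gamma .
\end{equation}

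\emph{Step 2: orthogonality.} Let $Z=\log\Prob(S_l\mid\cF_{k,0})$, evaluated at the true value of $S_l$.
Since $u\log^2u\le1$ on $[0,1]$, we have $\E Z^2\le2^l$. Put
\[
A=\{1\}\cup(I_{k'}\setminus I_k),\qquad\cB=\sigma\big(\Pi,\mu,c,S_{l'},(y_j)_{j\notin A}\big).
\]
Given $\cB$, the $y_j$ with $j\in A$ are independent. So the variables
$Z_j=\E[Z\mid\cB,y_j]-\E[Z\mid\cB]$, $j\in A$, are orthogonal projections of $Z$ onto mutually orthogonal
subspaces. By symmetry they have equal norms. Therefore
\begin{equation}
\label{eq:bessel}
\E Z_1^2\le\E Z^2/|A|\le\gamma .
\end{equation}

\emph{Step 3: resampling one coordinate.} Draw $y_1^\dagger$ afresh from the law of $y_1$ given
$(\mu_1,c_1)$. For any variable $F$, let $\nabla F$ be $F$ minus its value when $y_1$ is replaced by
$y_1^\dagger$, with $\mu$, $c$ and all other observations held fixed. The replacement preserves the joint
law, so $\E|\nabla F|\le2\E|F|$. By Bayes' formula,
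\[
Z=\lambda+\log\Prob(S_l\mid\cF^-_{k,0}),
\]
and hence $\nabla Z=\nabla\lambda$.

The variable $\nabla\tilde\lambda$ is measurable with respect to $\cB'=\sigma(\cB,y_1,y_1^\dagger)$, because
$\tilde\lambda$ does not involve the $y_j$ with $j\in I_{k'}$. By conditional independence,
$\E[\nabla Z\mid\cB']=\nabla Z_1$. Consequently
\[
\nabla Z=\nabla Z_1+\nabla(\lambda-\tilde\lambda)-\E[\nabla(\lambda-\tilde\lambda)\mid\cB'] .
\]
From \eqref{eq:close} and \eqref{eq:bessel} we get $\E|\nabla Z|\le2\sqrt\gamma+48\sqrt\gamma=50\sqrt\gamma$.

\emph{Step 4: comparison with the dispersion.} We have $Z=\log q(S_l\mid y_1)$, where $q$ belongs to the
pair $(S_l,\mu_1)$ conditioned on $\cH_k$. The vector $(y_1-\mu_1,y_1^\dagger-\mu_1)$ is independent of
$(\cH_k,S_l,\mu_1)$, and its density is
\[
\frac{\varphi(x)\varphi(x')}{R}\int\frac{\ind(x,x'\in[u,u+R])}{\Prob(e\in[u,u+R])}\,du
\ \ge\ \varphi(x)\varphi(x')\Big(1-\frac{|x-x'|}{R}\Big)_+ .
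\]
Since $d(u,u')\le\min\{1,|\log u-\log u'|\}$, it follows that
$\E\D_{k,l}\le\E|\nabla Z|+\E|e-e'|/R\le50\sqrt\gamma+2/R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pin}]
Let $\Gamma=\Cov(\tau\mid\cF_{k,l})$. The next bit, $s_{n-l}$, has conditional variance at most $b^2$, and its
conditional covariance with $\tau_1$ is $\Gamma_{1,n-l}$. Linear regression on this bit shows that
\[
M_n(k,l)-M_n(k,l+1)\ge b^{-2}\,\E\Gamma_{1,n-l}^2 .
\]
By symmetry, all but $O(n)$ entries of $\Gamma$ have the same mean square as $\Gamma_{1,n-l}$, and all entries
are bounded by $b^2$. Bounding the operator norm by the Frobenius norm, we obtain
\begin{equation}
\label{eq:op}
\limsup_n\frac1n\E\|\Gamma\|_{op}\le b\sqrt{M(k,l)-M(k,l+1)}\ \longrightarrow\ 0\qquad(l\to\infty).
\end{equation}

The direction $v_n$ is not $\cF_{k,l}$-measurable, as it also depends on $y_{I_k}$. Let $P$ be the joint law of
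the variables generating $\cF_{k,l}$ together with $\mu$ and $y_{I_k}$. Let $Q$ be the law under which $\mu$ and
$y_{I_k}$ keep their conditional distributions given $\cF_{k,l}$ but are conditionally independent. As in
\eqref{eq:CR},
\[
\mathrm{KL}(P\,\|\,Q)=\ent(y_{I_k}\mid\cF_{k,l})-\ent(y_{I_k}\mid\cF_{k,l},\mu)\le kC_R .
\]
Put $F=\ip{v_n}{\tau-\E[\tau\mid\cF_{k,l}]}^2/n$, so that $0\le F\le4b^2$. For $\eta>0$, Markov's inequality gives
$Q(F>\eta)\le\E\|\Gamma\|_{op}/(\eta n)$. The data processing inequality gives
\[
P(F>\eta)\le\frac{kC_R+\log2}{\log(1/Q(F>\eta))} .
\]
By \eqref{eq:op}, $\limsup_nP(F>\eta)\to0$ as $l\to\infty$. Since $F$ is bounded and $\eta$ is arbitrary, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
For every $N>0$, the Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation}
\label{eq:carlson}
\|f\|_1\le N^{1/2}\|\hat f\|_2+N^{-1/2}\|\hat f'\|_2 .
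\end{equation}
In particular, a compactly supported Lipschitz function is the Fourier transform of an integrable function.
Both $\hphi$ and $\hat\psi=-i\hphi'$ are Lipschitz, because the variance is finite. By Fej\'er's theorem, there is
a tent function $\chi$ such that the function $\psi_1$ with transform $\chi\hat\psi$ satisfies
$\|\psi-\psi_1\|_1\le\eta/3$.

Suppose first that there is no simple zero. For $t>0$ put $f_t=\hat\psi\,(1-t/|\hat\psi|)_+$. This function is
Lipschitz uniformly in $t$, and it vanishes in a neighbourhood of the zeros of $\hphi$. So $\chi f_t/\hphi$ is the
transform of some $\kappa_t\in L^1$. The transform of $\psi_1-\kappa_t*\varphi$ is $\chi(\hat\psi-f_t)$. It is
bounded by $t$, has fixed compact support and is uniformly Lipschitz. By \eqref{eq:carlson},
$\|\psi_1-\kappa_t*\varphi\|_1\to0$ as $t\to0$.

Suppose next that $L<\infty$. Let $\kappa_t$ have transform $\chi\hat\psi\,\overline{\hphi}/(|\hphi|^2+t)$. The
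transform of $\psi_1-\kappa_t*\varphi$ is $\chi\hat\psi\,t/(|\hphi|^2+t)$. As $t\to0$, it tends to zero except at
simple zeros, and these are isolated. By dominated convergence, $\|\psi_1-\kappa_t*\varphi\|_\infty\to0$.

In both cases we have a $\kappa_t\in L^1$ with $\|\psi-\kappa_t*\varphi\|_{(L)}\le2\eta/3$, and we may replace it by
its real part. Truncate it to a large interval and move its mass to the nearest points of $\Delta\integers$.
Translation is continuous in $L^1$, so for small $\Delta$ this changes $\kappa_t*\varphi$ by at most $\eta/3$ in
$L^1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Let $\pi_s(dt)=\Prob(S=s,\theta\in dt)$, and let $p=\sum_s\pi_s*\varphi$ be the density of $Y$. Then, almost
everywhere,
\[
\pi_s*\varphi=q(s\mid\cdot)\,p,\qquad\pi_s*\psi=a(s,\cdot)\,q(s\mid\cdot)\,p .
\]
Fix a version of $q(\cdot\mid z)$ that is a probability vector for every $z$. Put
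\[
f(x)=\E\,d\big(q(S\mid\theta+x),q(S\mid Y')\big),
\]
so that $\int f\varphi=\D$. Passing to a subsequence that attains the upper limit, and then to a further one, we may
assume that $f\to0$ almost everywhere on $J$.

The idea is to build a random prior whose output density is close to $p$, but which uses only one label near each
point. Fix $u\in[0,\Delta)$. On the grid $u+\Delta\integers$, construct a Markov chain of labels $\sigma(z)$ such
that $\sigma(z)$ has law $q(\cdot\mid z)$ and neighbours are maximally coupled:
\[
\Prob\{\sigma(z)=\sigma(z+\Delta)=s\}=\min\{q(s\mid z),q(s\mid z+\Delta)\}.
\]
Let $N(s,z)=\ind(\sigma(z)=s)/q(s\mid z)$, with $0/0=0$. Then $\E N(s,z)\le1$, and direct computation gives
\begin{equation}
\label{eq:step}
\E|N(s,z)-N(s,z+\Delta)|\le2\,d\big(q(s\mid z),q(s\mid z+\Delta)\big).
\end{equation}
Let $t^+$ be the grid point in $[t,t+\Delta)$. For $g\in\{\varphi,\psi\}$ and grid points $z$, define
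\[
\nu(dt)=\sum_sN(s,t^+)\,\pi_s(dt),\qquad F_g(z)=\sum_sN(s,z)\,(\pi_s*g)(z).
\]
Thus $\E\nu\le\sum_s\pi_s$. Also $F_\varphi(z)=p(z)$ and $F_\psi(z)=a(\sigma(z),z)\,p(z)$.

For random functions on the grids, use the norm
\[
\|F\|_*=\int_0^\Delta\E\sum_{z\in u+\Delta\integers}|F(z)|\,du .
\]
Sum \eqref{eq:step} over the grid steps between $z$ and $t^+$, substitute $x=z-t$, and use the triangle inequality
for $d$. This gives
\[
\|F_g-\nu*g\|_*\le\int|g(x)|\,\min\Big\{2,\ 4\sum_{x'}f(x')\Big\}\,dx .
\]
Here $x'$ runs over the finitely many points of $x+\Delta\integers$ from $x$ to the one in $[0,\Delta)$, inclusive.
Because $J$ is an interval, all these points lie in $J$ when $x$ does. By dominated convergence,
$\|F_g-\nu*g\|_*\to0$ for both choices of $g$.

Put $\rho=\psi-\kappa*\varphi$. Since $\kappa$ is supported on $\Delta\integers$, on each grid
\[
F_\psi-\kappa*p=(F_\psi-\nu*\psi)+\nu*\rho+\kappa*(\nu*\varphi-F_\varphi).
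\]
The first and last terms tend to zero in $\|\cdot\|_*$. The middle term, restricted to $|z|\le L$, has norm at most
$\|\rho\|_{(L)}$. With $\bar a=(\kappa*p)/p$, we conclude that
\[
\E\big[|a(S,Y)-\bar a(Y)|\,\ind(|Y|\le L)\big]\le\|\rho\|_{(L)}+o(1).
\]
By Jensen's inequality, the same bound holds with $\E[e\mid Y]$ in place of $a(S,Y)$. Adding the two bounds proves
the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Averkamp and Houdr\'e(2006)]{ah}
Averkamp, R. and Houdr\'e, C. (2006). Stein estimation for infinitely divisible laws.
\emph{ESAIM Probab. Stat.} \textbf{10}. arXiv:math/0412345.

\bibitem[Belomestny and Goldenshluger(2021)]{bg}
Belomestny, D. and Goldenshluger, A. (2021). Density deconvolution under general assumptions on the
distribution of measurement errors. \emph{Ann. Statist.} \textbf{49} 615--649.

\bibitem[Chattopadhyay, Liu and Panigrahi(2026)]{clp}
Chattopadhyay, S., Liu, S. and Panigrahi, S. (2026). On the optimality of antithetic randomization for
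cross-validation. arXiv:2608.08089.

\bibitem[Fan(1953)]{fan}
Fan, K. (1953). Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} \textbf{39} 42--47.

\bibitem[Fathi et al.(2022)]{fgrs}
Fathi, M., Goldstein, L., Reinert, G. and Saumard, A. (2022). Relaxing the Gaussian assumption in shrinkage
and SURE in high dimension. \emph{Ann. Statist.} \textbf{50}. arXiv:2004.01378.

\bibitem[Feldman et al.(2026)]{fkrtt}
Feldman, V., Kale, S., Raman, V., Talwar, K. and Tewari, A. (2026). A unified framework for probability
estimation of data-dependent events. arXiv:2610.41244.

\bibitem[Gastpar et al.(2024)]{gnsw}
Gastpar, M., Nachum, I., Shafer, J. and Weinberger, T. (2024). Fantastic generalization measures are nowhere
to be found. In \emph{International Conference on Learning Representations}.

\bibitem[Hsu, Kakade and Zhang(2012)]{hkz}
Hsu, D., Kakade, S. M. and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random
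vectors. \emph{Electron. Commun. Probab.} \textbf{17}, no. 52.

\bibitem[Kahane(1970)]{kahane}
Kahane, J.-P. (1970). \emph{S\'eries de Fourier absolument convergentes}. Springer, Berlin.

\bibitem[Li and El Gamal(2018)]{lieg}
Li, C. T. and El Gamal, A. (2018). Strong functional representation lemma and applications to coding
theorems. \emph{IEEE Trans. Inform. Theory} \textbf{64} 6967--6978.

\bibitem[Liu, Panigrahi and Soloff(2024)]{lps}
Liu, S., Panigrahi, S. and Soloff, J. A. (2024). Cross-validation with antithetic Gaussian randomization.
arXiv:2412.14423.

\bibitem[Monroy, Bacca and Tachella(2024)]{mbt}
Monroy, B., Bacca, J. and Tachella, J. (2024). Generalized recorrupted-to-recorrupted: self-supervised
learning beyond Gaussian noise. arXiv:2412.04648.

\bibitem[Montanari(2008)]{montanari}
Montanari, A. (2008). Estimating random variables from random sparse observations.
\emph{European Trans. Telecommun.} \textbf{19} 385--403.

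\bibitem[Oliveira, Lei and Tibshirani(2021)]{olt}
Oliveira, N. L., Lei, J. and Tibshirani, R. J. (2021). Unbiased risk estimation in the normal means problem
via coupled bootstrap techniques. arXiv:2111.09447.

\bibitem[Polyanskiy, Poor and Verd\'u(2010)]{ppv}
Polyanskiy, Y., Poor, H. V. and Verd\'u, S. (2010). Channel coding rate in the finite blocklength regime.
\emph{IEEE Trans. Inform. Theory} \textbf{56} 2307--2359.

\bibitem[Raghavendra and Tan(2012)]{rt}
Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global cardinality constraints using SDP
hierarchies. In \emph{Proc. ACM--SIAM Symposium on Discrete Algorithms} 373--387.

\bibitem[Stein(1981)]{stein}
Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution.
\emph{Ann. Statist.} \textbf{9} 1135--1151.

\bibitem[Tian Harris(2016)]{tian}
Tian Harris, X. (2016). Prediction error after model search. arXiv:1610.06107. Published in
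\emph{Ann. Statist.} \textbf{48} (2020); numbering refers to the preprint.

\end{thebibliography}

\end{document}
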